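\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Semisymmetric Koornwinder polynomials]{Semisymmetric Koornwinder polynomials related to the matrix-valued spherical functions on $(\SO(N+1),\SO(N))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A six-parameter family of Laurent polynomials in $N$ variables is introduced, which deforms the matrix-valued spherical functions on the $N$-sphere for all $\SO(N)$-types simultaneously. The polynomials have the hyperoctahedral symmetry in the odd and in the even variables separately, and for $N=1$ they are the Askey-Wilson polynomials. The counterparts of the main theorems of Macdonald-Koornwinder theory are proved for all $N$ and generic parameters: orthogonality relations with explicit norms, an evaluation formula, a binomial formula, the duality between variable and degree, and the existence of $N$ independent commuting $q$-difference operators. The spherical functions are recovered in a limit $q\uparrow1$.
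\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The zonal spherical functions on compact symmetric spaces have $q$-analogues living on quantum symmetric pairs, see Letzter \cite{Letz}. For the classical series of type $BC$ these are special cases of one family, the Koornwinder polynomials \cite{Koor}, which depend on six parameters. For this family one knows commuting $q$-difference operators, the norms, an evaluation formula and a duality between the variable and the degree, see van Diejen \cite{vD} and Sahi \cite{Sahi}. These results hold for generic parameters, where no group is present.

The theory of matrix-valued spherical functions is far less complete. In the group case the functions of a fixed $K$-type lead to matrix-valued orthogonal polynomials, see Gr\"unbaum, Pacharoni and Tirao \cite{GPT}, Koelink, van Pruijssen and Rom\'an \cite{KvPR}, Heckman and van Pruijssen \cite{HvP}, and Tirao and Zurri\'an \cite{TZ} for the fundamental $K$-types on spheres. Aldenhoven, Koelink and Rom\'an \cite{AKR} give an explicit $q$-analogue for $(\SU(2)\times\SU(2),\mathrm{diag})$, that is, for the $3$-sphere. They expect that a free parameter can be inserted, and they point to the branching problem for coideal subalgebras as the obstacle for other pairs. Meereboer and Schl\"osser \cite{MS} have since attached vector-valued orthogonal polynomials to the commutative triples of any quantum symmetric pair, and identified several examples with intermediate Macdonald polynomials. These quantum group constructions treat one $K$-type at a time, with multiplicity parameters prescribed by the pair.

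In this paper we show that the matrix-valued spherical functions on all spheres belong to a family with as many parameters, and with the same list of properties, as the Koornwinder polynomials. The point of view is to take all $K$-types together. The traces of the spherical functions for $(G,K)=(\SO(N+1),\SO(N))$ are the zonal spherical functions of $(G\times K,\mathrm{diag}\,K)$, a Gelfand pair of rank $N$ which in general is not symmetric. As coordinates we use the eigenvalues of $g\in G$ together with those of $gr$, where $r$ is the reflection centralised by $K$. These two spectra interlace, just as the highest weights for $G$ and $K$ do, and after deformation a duality exchanges the two interlacing patterns. To our knowledge no such theory was available for this series of Gelfand pairs.

The closest earlier work is that of Knop and Rains. Knop \cite{Knop} introduced semisymmetric polynomials, and developed their interpolation theory in type $A$ for $q=1$. We take the name and the grading from him. The binomial formula for the Koornwinder polynomials is due to Okounkov \cite{Okou}, and the use of operators shifting each variable by $q^{\pm1/2}$ follows Rains \cite{Rains}. For odd $N$ our weight is the integrand of the double integral by which Gustafson \cite{Gust} evaluates the mass of the Koornwinder weight. For $N=2$ it is the weight of Gasper and Rahman \cite{GR2}, who study a different basis. There is no double affine Hecke algebra at hand, and the polynomials are not triangular in the monomial basis. The two new ingredients are a $q$-dependent notion of leading term, and a proof of duality which shows that a connection matrix is itself a $q$-difference operator.

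Some restrictions should be noted. The orthogonality is for a form which inverts the parameters in its second argument, as in Cherednik \cite{Cher}. We do not give a quantum group interpretation, and for $N=3$ we do not claim that our deformation is the one of \cite{AKR}. Spin representations are not considered.

Sections \ref{sec:sph} and \ref{sec:semi} fix the notation, and the main results are stated in Section \ref{sec:main}. Section \ref{sec:shift} discusses the shift operators, with one calculation deferred to Appendix \ref{app}. The polynomials are constructed in Section \ref{sec:weight}. The duality, the $q$-difference operators and the norms are obtained in Section \ref{sec:dual}, and the group case in Section \ref{sec:limit}. We write $(u)_\infty=\prod_{k\geq0}(1-uq^k)$ and $(u)_m=(u)_\infty/(uq^m)_\infty$ for $m\in\mathbb Z$, and several arguments denote a product.

\section{Matrix-valued spherical functions on spheres}\label{sec:sph}

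Put $n=\lceil N/2\rceil$ and $n'=\lfloor N/2\rfloor$. For $\nu\in\mathbb Z^N$ we always write
\[
\la=(\nu_1,\nu_3,\dots)\in\mathbb Z^n,\qquad \mu=(\nu_2,\nu_4,\dots)\in\mathbb Z^{n'}.
\]
Let $G=\SO(N+1)$, and let $K=\SO(N)$ be the stabiliser of a unit vector $v$. The irreducible representation $t^\mu$ of $K$ occurs in the irreducible representation $t^\la$ of $G$ if and only if $\nu_1\geq\dots\geq\nu_{N-1}\geq|\nu_N|$, and then it occurs once. With $\beta$ the isometric intertwiner, the matrix-valued spherical function is $\Phi_\nu(g)=\beta^*t^\la(g)\beta$. It is determined by its trace, since
\[
\Phi_\nu(g)=\dim t^\mu\int_K\tr\,\Phi_\nu(gk^{-1})\,t^\mu(k)\,dk .
\]
Conjugation by $\mathrm O(N)\setminus K$ changes the sign of $\nu_N$. For a partition $\nu$, by which we mean $\nu_1\geq\dots\geq\nu_N\geq0$, let $\chi_\nu$ be the average of $\tr\,\Phi_\nu/\dim t^\mu$ over the two signs of $\nu_N$. By the Peter-Weyl theorem the $\chi_\nu$ form an orthogonal basis of the polynomial functions on $G$ invariant under conjugation by $\mathrm O(N)$.

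Let $r=1-2vv^t$. We denote the eigenvalues of $g\in G$ by $y_1^{\pm1},\dots,y_n^{\pm1}$ and those of $gr$ by $x_1^{\pm1},\dots,x_{n'}^{\pm1}$. Here the forced eigenvalues are omitted. These are $1$ for $g$ and $-1$ for $gr$ if $N$ is even, and $1,-1$ for $gr$ if $N$ is odd.

\section{Semisymmetric Laurent polynomials}\label{sec:semi}

Let $\Bbbk=\mathbb Q(q^{1/2},s)$. The ground field is $\Bbbk(a,b,c,d)$, extended when needed. Put $z=(z_1,\dots,z_N)=(y_1,x_1,y_2,\dots)$ and $Z_i=z_i+z_i^{-1}$, and similarly $Y_k$, $X_k$. Let $\sO$ and $\sE$ be the classes of odd and of even indices, and let $\sL$ be the class containing $N$. So $|\sO|=|\sL|=n$. The algebra $\Lambda=\Lambda^{(N)}$ of semisymmetric Laurent polynomials is freely generated by the elementary symmetric functions $e_k(Y)$ and $e_k(X)$, of degree $k$.

Put $\|\nu\|=\sum_k\la_k$, and order $\mathbb Z^N$ totally by comparing $(\|\nu\|,\la,\mu)$ lexicographically. This order is translation invariant, and it refines the componentwise order $\subset$. For a partition $\nu$, extended by zeros, put $j_k=\la_k-\mu_k$ and
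\begin{equation}\label{eq:m}
m_\nu=\prod_{k=1}^ne_k(X)^{\mu_k-\la_{k+1}}\prod_{i=0}^{j_k-1}\bigl(e_k(Y)-s^kq^{j_1+\dots+j_{k-1}+i}e_k(X)\bigr).
\end{equation}
For odd $N$ the factor for $k=n$ is $e_n(Y)^{\la_n}$. For $\tau\in\mathbb Z^N$ let $\Lambda_{\leq\tau}$ be the span of the $m_\nu$ with $\nu\leq\tau$, and similarly $\Lambda_{<\tau}$.

For $f\in\Lambda$ substitute $x_k=w_ky_k$, and let $f_\la(w)$ be the coefficient of $y^\la$. Put
\[
w(j)=(s^{-1}q^{-j_1},\dots,s^{-1}q^{-j_{n'}}),\qquad \ell_\nu(f)=f_\la(w(j)).
\]
We write $j'\prec j$ if $0\leq j'_k<j_k$ at the first index $k$ where $j'$ and $j$ differ. All exponents of $y$ in $m_\nu$ are dominated by $\la$, and $(m_\nu)_\la$ is obtained from \eqref{eq:m} by $e_k(Y)\mapsto1$, $e_k(X)\mapsto w_1\cdots w_k$. Hence
\begin{equation}\label{eq:lm}
(m_\nu)_\la(w(j'))=0\ \text{ for }j'\prec j,\qquad
\ell_\nu(m_\nu)=\prod_{k=1}^{n'}(s^kq^{j_1+\dots+j_k})^{\la_{k+1}-\mu_k}(q^{-j_k})_{j_k}.
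\end{equation}
So $\ell_\ka(m_\nu)=0$ for $\ka>\nu$, and the $m_\nu$ are independent. By counting, those with $\|\nu\|\leq m$ form a basis of the elements of degree at most $m$.

For a partition $\nu$ we define the node
\[
z_\nu(a)=(as^{N-1}q^{\nu_1},as^{N-2}q^{\nu_2},\dots,aq^{\nu_N}).
\]
The nodes are Zariski dense.

\begin{lemma}\label{lem:interp}
An element of $\Lambda_{\leq\tau}$ vanishing at all nodes $z_\ka(a)$ with $\ka\leq\tau$ is zero.
\end{lemma}

\begin{proof}
We read off two facts from \eqref{eq:m}, both modulo terms of lower degree. The restriction of $m_\nu$ to $z_N=a$ is $m_\nu^{(N-1)}$ if $\nu_N=0$, and zero otherwise. Secondly, $\prod_{i\in\sL}(Z_i-a-a^{-1})\,m_\nu$ is $m_{\nu+1^N}$. Now use induction on $N$ and on the degree. By the first fact an element $f$ as in the lemma restricts to zero. So $f=\prod_{i\in\sL}(Z_i-a-a^{-1})\,g$, and $g\in\Lambda_{\leq\tau-1^N}$ by the second fact. As $g$ vanishes at $z_\ka(qa)=z_{\ka+1^N}(a)$ for $\ka\leq\tau-1^N$, it is zero.
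\end{proof}

Hence there is a unique interpolation polynomial $R_\nu(\cdot\,;a)\in m_\nu+\Lambda_{<\nu}$ vanishing at $z_\ka(a)$ for all $\ka<\nu$. It does not vanish at $z_\nu(a)$, and
\begin{equation}\label{eq:Rres}
R_\nu(\cdot\,;a)|_{z_N=a}=R_\nu^{(N-1)}(\cdot\,;sa)\qquad\text{if }\nu_N=0.
\end{equation}

\section{Koornwinder polynomials related to $(\SO(N+1),\SO(N))$}\label{sec:main}

We now introduce the polynomials and formulate their properties. Write $p=(a,b,c,d)$, and attach a class to each parameter by $J(a)=J(b)=\sL$ and $J(c)=J(d)=\sO$. The weight is $\Delta(z)=\Delta_+(z)\Delta_+(z^{-1})$, where
\[
\Delta_+(z)=\frac{\prod_i(z_i^2)_\infty}{\prod_{i\in\sL}(az_i,bz_i)_\infty\prod_{i\in\sO}(cz_i,dz_i)_\infty}\;
\frac{\prod_{i<k,\ k-i\text{ even}}(z_iz_k,z_i/z_k)_\infty}{\prod_{i<k,\ k-i\text{ odd}}(sz_iz_k,sz_i/z_k)_\infty}.
\]
Let $\cI(f)=\int f\Delta/\int\Delta$, with integration over the unit torus and all parameters in the unit disc. By Proposition \ref{prop:I} this is rational in the parameters, so $\cI$ is a functional on $\Lambda$. Let $f\mapsto\bar f$ invert $q^{1/2},s,a,b,c,d$, and put $\langle f,g\rangle=\cI(f\bar g)$.

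The dual parameters $p^*$ are
\[
a^*=(abcd/q)^{1/2},\qquad b^*=ab/a^*,\qquad c^*=ac/a^*,\qquad d^*=ad/a^*,
\]
and $p^{**}=p$. Put $\zeta=z_0(a^*)$. Let $\Delta^*_+$ be $\Delta_+$ for the parameters $p^*$, and put
\[
\bc_\nu(z)=\Delta^*_+(z)/\Delta^*_+(q^\nu z),\qquad\nu\in\mathbb Z^N.
\]
This is a finite product of linear factors and their inverses. For a partition $\nu$ the values $\bc_\nu(\zeta)$ and $\bc_{-\nu}(\zeta^{-1})$ are finite and non-zero.

\begin{theorem}\label{thm:ortho}
For each partition $\nu$ there is a unique $P_\nu=P_\nu(\cdot\,;p)\in\Lambda_{\leq\nu}$ which is orthogonal to $\Lambda_{<\nu}$ and satisfies $P_\nu(z_0(a))=1$. Its leading coefficient is given by
\begin{equation}\label{eq:eval}
P_\nu\equiv\bc_\nu(\zeta)\prod_{i\in\sO}(as^{N-i})^{\nu_i}\prod_{k=1}^{n'}(s^kq^{j_1+\dots+j_k})^{\mu_k-\la_{k+1}}\;m_\nu\mod\Lambda_{<\nu},
\end{equation}
and the orthogonality relations are
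\begin{equation}\label{eq:norm}
\langle P_\nu,P_\ka\rangle=\delta_{\nu,\ka}\,\bc_\nu(\zeta)\,\bc_{-\nu}(\zeta^{-1}).
\end{equation}
\end{theorem}

We call $P_\nu$ the semisymmetric Koornwinder polynomial. Note that \eqref{eq:eval} is the evaluation formula, since it gives the value of the monic polynomial at $z_0(a)$. The next result is the central one. Put
\[
\rho_\ka(z;p)=\frac{a^{\|\ka\|}R_\ka(z;a)}{\prod_{u\in\{b,c,d\}}\prod_{i\in J(u)}(aus^{N-i})_{\ka_i}}.
\]

\begin{theorem}\label{thm:dual}
There are non-zero constants $C_\ka$, depending only on $q$, $s$ and $N$, such that
\begin{equation}\label{eq:binom}
P_\nu(z;p)=\sum_{\ka\subset\nu}C_\ka\,(a^*)^{\|\ka\|}R_\ka(z_\nu(a^*);a^*)\,\rho_\ka(z;p).
\end{equation}
In particular, for all partitions $\nu$ and $\tau$,
\begin{equation}\label{eq:duality}
P_\nu(z_\tau(a);p)=P_\tau(z_\nu(a^*);p^*).
\end{equation}
\end{theorem}

The constant $C_\nu$ is found by comparing the term $\ka=\nu$ with \eqref{eq:eval}. The duality \eqref{eq:duality} follows from \eqref{eq:binom} because $a^*u^*=au$ for $u=b,c,d$, and because the sum may be taken over all $\ka$ by Proposition \ref{prop:R}(iii).

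\begin{theorem}\label{thm:diff}
For each $f\in\Lambda$ there is a $q$-difference operator $H_f$ with rational coefficients such that
\[
H_fP_\nu=f(z_\nu(a^*))\,P_\nu\qquad\text{for all }\nu.
\]
These operators form a polynomial algebra on $N$ generators. For $f=e_k(Y)$ or $f=e_k(X)$, the operator $H_f$ only involves shifts $z\mapsto q^\ep z$ with $\ep\in\{0,\pm1\}^N$, and $fP_\nu$ is a linear combination of the $P_{\nu+\ep}$ with $\ep\in\{0,\pm1\}^N$.
\end{theorem}

Explicit factorised operators of this kind are given in \eqref{eq:H}. For even $N$ these already separate the $P_\nu$. The last theorem gives the link to the group, where we view $\Lambda$ as functions on $G$ through the eigenvalues of Section \ref{sec:sph}.

\begin{theorem}\label{thm:limit}
Let $s=q^{1/2}$, $a=b=q^{1/4}$ and $c=d=-q^{1/4}$. Then $P_\nu$ is well-defined for $q$ close to $1$, and $\lim_{q\uparrow1}P_\nu=\chi_\nu$ for every partition $\nu$.
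\end{theorem}

\subsection{Examples}
For $N=1$, formula \eqref{eq:binom} is the ${}_4\varphi_3$-series for the Askey-Wilson polynomials.

For $N=2$ we have $R_{(1,0)}=Y-sX-(1-s^2)/(as)$ and $R_{(1,1)}=X-a-a^{-1}$. With $\theta=as/\bigl((1-sac)(1-sad)\bigr)$ the polynomials of degree one are
\[
P_{(1,0)}=1+\theta\,\frac{1-s^2abcd}{1-s^2}R_{(1,0)},\qquad
P_{(1,1)}=1+\theta\Bigl(R_{(1,0)}+s\,\frac{1-abcd}{1-ab}R_{(1,1)}\Bigr).
\]
Each of them involves both $X$ and $Y$. For this pair the two sides of \eqref{eq:duality} equal $1+\theta(1-q)(1-s^2abcd)/(qas)$.

For $N=3$, the functions $\Phi_\nu$ are those of \cite{KvPR} for integer spin $\ell=\nu_2$, with $\ell_1,\ell_2=\frac12(\nu_1\pm\nu_3)$. So Theorem \ref{thm:limit} returns the group case of \cite{AKR} for these spins.

\section{Shift operators and interpolation polynomials}\label{sec:shift}

Let $g$ be a Laurent polynomial which is symmetric in the $y_k$ and in the $x_k$. Put
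\[
(M[g]f)(z)=\sum_{\sigma\in\{\pm1\}^N}(g\Gamma)(z^\sigma)f(q^{\sigma/2}z),\qquad
\Gamma(z)=\frac{\prod_{i,k}(1-sy_ix_k)}{\prod_{i\leq k}(1-y_iy_k)\prod_{i\leq k}(1-x_ix_k)}.
\]
This operator preserves $\Lambda$, because the product of $M[g]f$ with the Weyl denominator of type $C_n\times C_{n'}$ is an anti-invariant Laurent polynomial. We write $M[g_1;g_2]$ if $g=\prod_{i\in\sL}g_1(z_i)\prod_{i\in\sO}g_2(z_i)$. Five cases are needed, each with a class $J$, a constant $\gamma$ and an integer $l$:
\[
\begin{array}{l|ccc}
&J&\gamma&l\\ \hline
A(u,v)=M[1-uz;\ 1-vz]&\sO&uv&0\\
B(u,v)=M[(1-uz)(1-vz);\ 1]&\sL&uv&0\\
C(u,v)=M[z;\ z^{-1}(1-uz)(1-vz)]&\sL&uv&0\\
D_-=M[z;\ 1]&\sL&1&1\\
D_+=M[(1-az)(1-bz);\ z^{-1}(1-cz)(1-dz)]&\sL&abcd&-1
\end{array}
\]
For odd $N$ the first three coincide. Put $\cE^J_\nu(\gamma)=\prod_{i\in J}(1-\gamma s^{N-i}q^{\nu_i})$.

\begin{lemma}\label{lem:lead}
Each of these operators $M$ maps $\Lambda_{\leq\nu}$ into $\Lambda_{\leq\nu-l1^N}$. If $\nu$ and $\nu-l1^N$ are partitions, then
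\[
\ell_{\nu-l1^N}(Mf)=\eta\,q^{-\|\nu\|/2}\,\cE^J_\nu(\gamma)\,\ell_\nu(f),\qquad f\in\Lambda_{\leq\nu}.
\]
Here $\eta=s^nq^{j_1+\dots+j_n}$ for $C$ and $D_-$ in case $N$ is even, and $\eta=1$ otherwise.
\end{lemma}

The proof is in Appendix \ref{app}. We next evaluate the operators at the nodes. At $z=z_\nu(a)$ the coefficient $\Gamma(z^\sigma)$ is finite. It vanishes precisely if $\nu_i=\nu_{i+1}$ and $(\sigma_i,\sigma_{i+1})=(-1,1)$ for some $i$. With $\ep_i=\frac12(1-\sigma_i)$ we have
\[
q^{\sigma/2}z_\nu(a)=z_{\nu-\ep}(aq^{1/2})=z_{\nu+1^N-\ep}(aq^{-1/2}).
\]
This gives two rules.
\begin{itemize}
\item[(N1)] $(M[g]f)(z_\nu(a))$ only involves the values of $f$ at nodes $z_\ka(aq^{-1/2})$ with $\ka\subset\nu+1^N$.
\item[(N2)] If $\prod_{i\in\sL}(1-az_i)$ divides $g$, it only involves the values at nodes $z_\ka(aq^{1/2})$ with $\ka\subset\nu$.
\end{itemize}
In particular, $A(a,0)1=1$ gives
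\begin{equation}\label{eq:one}
\Gamma(z)\prod_{i\in\sL}(1-az_i)=1\qquad\text{at }z=z_0(a).
\end{equation}

\begin{proposition}\label{prop:R}
{\rm(i)} $A(a,u)R_\ka(\cdot\,;aq^{1/2})=q^{-\|\ka\|/2}\cE^\sO_\ka(au)R_\ka(\cdot\,;a)$. The same holds for $B(a,u)$ with $\sL$ instead of $\sO$.

{\rm(ii)} $D_-R_\ka(\cdot\,;a)$ is a non-zero multiple of $R_{\ka-1^N}(\cdot\,;aq^{1/2})$ if $\ka_N>0$, and it is zero if $\ka_N=0$.

{\rm(iii)} $R_\ka(z_\nu(a);a)=0$ unless $\ka\subset\nu$.
\end{proposition}

\begin{proof}
Parts (i) and (ii) follow from Lemmas \ref{lem:interp} and \ref{lem:lead}, using (N2) and (N1) respectively. For (iii) we may take $N$ even, by \eqref{eq:Rres}. Let $\nu$ be minimal under inclusion with $R_\ka(z_\nu(a);a)\neq0$. In (i), evaluated at $z_\nu(a)$, only $\sigma=1^N$ contributes. Comparing the dependence on $u$ gives $\cE^J_\nu(au)=\cE^J_\ka(au)$ for both classes $J$, so $\nu=\ka$.
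\end{proof}

For $u\in\{b,c,d\}$ let $p^u$ be obtained from $p$ by multiplying $a$ and $u$ by $q^{1/2}$, and the other two parameters by $q^{-1/2}$. With $b'=bq^{-1/2}$, $c'=cq^{-1/2}$, $d'=dq^{-1/2}$ put
\begin{align*}
D_b&=B(a,b),&D_c&=A(a,c),&D_d&=A(a,d),\\
D'_b&=C(c',d'),&D'_c&=A(b',d'),&D'_d&=A(b',c').
\end{align*}
Then Proposition \ref{prop:R}(i) becomes
\begin{equation}\label{eq:Drho}
D_u\,\rho_\ka(\cdot\,;p^u)=\cE^{J(u)}_0(au)\,\rho_\ka(\cdot\,;p).
\end{equation}

\section{The weight and orthogonality relations}\label{sec:weight}

In this section we prove Theorem \ref{thm:ortho} except for the value of the norm.

\subsection{The functional}

\begin{proposition}\label{prop:I}
{\rm(i)} $\cI$ is rational in the parameters, it is regular along $ab=1$ and along $ab=s^2$, and $\cI(\bar f)=\overline{\cI(f)}$.

{\rm(ii)} Up to non-zero factors independent of $f$ and $g$,
\[
\langle D_uf,g\rangle_p=\langle f,D'_ug\rangle_{p^u},\qquad\langle D_+f,g\rangle_p=\langle f,D_-g\rangle_{q^{1/2}p}.
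\]

{\rm(iii)} For $ab=1$ we have $\cI_p(f)=\cI^{(N-1)}_{(sa,sb,c,d)}(f|_{z_N=a})$.
\end{proposition}

\begin{proof}
Let $S$ be a subset of the four parameters. Let $\hat p$ have entries $\hat u=uq^{1/2}$ for $u\in S$ and $\hat u=uq^{-1/2}$ for $u\notin S$. For a monomial $m$, symmetric in each class, put
\[
g=m(z)\prod_{u\in S}\prod_{i\in J(u)}(1-uz_i),\qquad
\hat g=m(q^{-1/2}z^{-1})\prod_{u\notin S}\prod_{i\in J(u)}(1-\hat uz_i).
\]
Comparing factor by factor we find
\begin{equation}\label{eq:pearson}
(g\Gamma\Delta_p)(z)=(\hat g\Gamma\Delta_{\hat p})(q^{-1/2}z^{-1}).
\end{equation}
For small $s,a,b,c,d$ this function is holomorphic near the tori $|z_1|=\dots=|z_N|\in[1,q^{-1/2}]$. The $2^N$ terms of $M[g]$ contribute equally to an integral, so a contour shift gives
\begin{equation}\label{eq:transp}
\int(M[g]f)\,h\,\Delta_p=\int f\,(M[\hat g]h)\,\Delta_{\hat p}.
\end{equation}

In particular, $H=D_cD_c'$ is symmetric for $\Delta_p$. By Lemma \ref{lem:lead} it is triangular with diagonal entries $h_\nu=q^{-\|\nu\|}\cE_\nu^\sO(ac)\cE_\nu^\sO(bd/q)$. We have $h_\nu\neq h_0$ for $\nu\neq0$, also along $ab=1$ and $ab=s^2$. So $\cI$ is the only functional with $\cI(1)=1$ and $\cI\circ H=h_0\cI$. This gives the rationality and the regularity.

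Write $\overline M$ for the operator $f\mapsto\overline{M\bar f}$. Since $\bar\Gamma(z^{-1})$ is a constant multiple of $\Gamma(z)\prod_\sL z_i\prod_\sO z_i$, we have
\begin{equation}\label{eq:bar}
\overline{M[g_1;g_2]}=\text{const}\cdot M[z\bar g_1(z^{-1});\ z\bar g_2(z^{-1})].
\end{equation}
So $H/h_0$ is invariant under the bar, which completes (i). Part (ii) follows by applying \eqref{eq:bar} to $M[\hat g]$ in \eqref{eq:transp}. Here the quotient of the two total masses is rational by \eqref{eq:transp} and (i).

At $z_N=u$ only the terms of $A(u,v)$ with $\sigma_N=1$ survive, and cancelling factors gives
\[
(A(u,v)f)|_{z_N=u}=\text{const}\cdot A^{(N-1)}(su,v)\bigl(f|_{z_N=uq^{1/2}}\bigr).
\]
For $ab=1$ the values $z_N=aq^{1/2}$ and $z_N=b'$ are inverse to each other, so we can apply this twice. Hence restriction to $z_N=a$ intertwines $H/h_0$ with the same operator for $N-1$ and $(sa,sb,c,d)$. Now (iii) follows from the characterisation of $\cI$.
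\end{proof}

\subsection{Construction of the polynomials}

\begin{proof}[First part of the proof of Theorem \ref{thm:ortho}]
We use induction on $N$ and then on $\nu$, the case $\nu=0$ being trivial. So assume that the form is non-degenerate on $\Lambda_{\leq\ka}$ for $\ka<\nu$. Then there is a unique
\[
F_\nu=\rho_\nu+\sum_{\ka<\nu}\beta_{\nu\ka}\rho_\ka
\]
orthogonal to $\Lambda_{<\nu}$. We have to show that $\mathcal N_\nu=\langle F_\nu,F_\nu\rangle$ and $\beta_{\nu0}=F_\nu(z_0(a))$ are non-zero, and that $P_\nu=F_\nu/\beta_{\nu0}$ satisfies \eqref{eq:eval}.

\emph{Dependence on the parameters.} The adjoint of $D_u$ preserves $\Lambda_{<\nu}$, so $D_uF_\nu(\cdot\,;p^u)$ is a multiple of $F_\nu(\cdot\,;p)$. By \eqref{eq:Drho} we get $\beta_{\nu\ka}(p^u)=\beta_{\nu\ka}(p)$. The three shifts generate a Zariski dense subgroup of the torus preserving $abcd$. Hence
\begin{equation}\label{eq:beta}
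\beta_{\nu\ka}\in\Bbbk(abcd).
\end{equation}
Likewise $D'_bF_\nu(\cdot\,;p)$ is a multiple of $F_\nu(\cdot\,;p^b)$, which is given by Lemma \ref{lem:lead}. After comparison with $\nu=0$ we find, up to a monomial factor,
\[
\mathcal N_\nu(p)=\frac{\cE^\sL_\nu(ab)\,\cE^\sL_\nu(cd/q)}{\cE^\sL_0(ab)\,\cE^\sL_0(cd/q)}\,\mathcal N_\nu(p^b).
\]
So a non-zero $\mathcal N_\nu$ has the same order along all divisors $ab=s^2q^k$ with $k\geq0$. This order must be zero. Thus a non-zero norm stays non-zero for $ab=s^2$.

\emph{The case $\nu_N>0$.} Write $\nu=\ka+1^N$ and $Q=D_+P_\ka(\cdot\,;q^{1/2}p)$. By Lemma \ref{lem:lead} and Proposition \ref{prop:I}(ii), $Q$ is a non-zero multiple of $F_\nu$. Its norm is non-zero because $\ell_\ka(D_-Q)\neq0$. By (N2) and \eqref{eq:one},
\[
Q(z_0(a))=\Theta\prod_{i\in\sO}(as^{N-i})^{-1}\neq0,\qquad\Theta=\cE^\sL_0(ab)\,\cE^\sO_0(ac)\,\cE^\sO_0(ad).
\]
Therefore
\[
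\ell_\nu(P_\nu)=\Theta^{-1}\cE^\sL_\ka(abcd)\,q^{-\|\ka\|/2}\prod_{i\in\sO}(as^{N-i})\;\ell_\ka\bigl(P_\ka(\cdot\,;q^{1/2}p)\bigr).
\]
The dual of $q^{1/2}p$ is $(qa^*,b^*,c^*,d^*)$. Divide $\bc_\nu(\zeta)$ by the value $\bc_\ka(q\zeta)$ for these parameters. The quotient is $\Theta^{-1}\cE^\sL_\ka(abcd)$, since the remaining factors cancel by \eqref{eq:one} for $a^*$ and for $a^*q^{1/2}$. Together with \eqref{eq:lm} this gives \eqref{eq:eval}.

\emph{The case $\nu_N=0$.} Now $D_-F_\nu$ lies in $\Lambda_{<\nu-1^N}$ and is orthogonal to this space, so it is zero. By Proposition \ref{prop:R}(ii) we get $\beta_{\nu\ka}=0$ whenever $\ka_N>0$. The $\rho_\ka$ with $\ka_N=0$ are regular along $ab=1$. There, by \eqref{eq:Rres},
\begin{equation}\label{eq:rhores}
\rho_\ka|_{z_N=a}\in\Bbbk^\times\,\rho_\ka^{(N-1)}(\cdot\,;sa,sb,c,d).
\end{equation}
So by \eqref{eq:beta} we can put $ab=1$ in $F_\nu$. By Proposition \ref{prop:I}(iii) its restriction to $z_N=a$ is orthogonal to $\Lambda^{(N-1)}_{<\nu}$. The norms for $N-1$ are non-zero at $(sa)(sb)=s^2$, so the restriction is a non-zero multiple of $F^{(N-1)}_\nu$. Hence $\mathcal N_\nu\neq0$, $\beta_{\nu0}\neq0$ and
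\begin{equation}\label{eq:Pres}
P_\nu(\cdot\,;p)|_{z_N=a}=P_\nu^{(N-1)}(\cdot\,;sa,sb,c,d)\qquad\text{for }ab=1,\ \nu_N=0.
\end{equation}
By \eqref{eq:beta} the quotient of the true and the claimed coefficient in \eqref{eq:eval} depends only on $abcd$. So it suffices to check \eqref{eq:eval} for $ab=1$, that is, for $b^*=1/a^*$. Then the factors of $\bc_\nu(\zeta)$ coming from the pairs $(i,N)$ with $i\in\sL$ cancel those coming from $a^*$ and $b^*$. What remains is $\bc^{(N-1)}_\nu$ for $(sa^*,sb^*,c^*,d^*)$, which is the dual of $(sa,sb,c,d)$. So \eqref{eq:eval} follows from \eqref{eq:Pres}.
\end{proof}

As a by-product of \eqref{eq:beta} and \eqref{eq:Drho} we have
\begin{equation}\label{eq:f}
P_\nu=\sum_{\ka\leq\nu}f_\ka(\nu;a^*)\rho_\ka,\qquad D_uP_\nu(\cdot\,;p^u)=\cE^{J(u)}_0(au)P_\nu(\cdot\,;p),
\end{equation}
with $f_\ka(\nu;a^*)\in\Bbbk(a^*)$ and $f_0=1$. We put $f_\ka(\nu;a^*)=0$ for $\ka>\nu$.

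\section{$q$-Difference operators and duality}\label{sec:dual}

Put $\pi_J(w;z)=\prod_{i\in J}(1-wz_i)(1-w/z_i)$. The operator $D_uD_u'$ and its adjoint are triangular, so the $P_\nu$ are eigenfunctions, with eigenvalues given by Lemma \ref{lem:lead}. For suitable $k_u\in\Bbbk^\times$ this yields
\begin{equation}\label{eq:H}
H^u=k_u(u^*/a^*)^nD_uD'_u,\qquad H^uP_\nu=\pi_{J(u)}(u^*;z_\nu(a^*))\,P_\nu.
\end{equation}
The coefficients $f_\ka(\nu;a^*)$ do not involve $u^*$, so $u^*$ can serve as a spectral parameter. We also need a way to recognise difference operators.

\begin{lemma}\label{lem:cramer}
Let $T\colon\Lambda\to\Lambda$ be linear and let $\Sigma\subset\frac12\mathbb Z^N$ be finite. Assume that for each node $z$ there are scalars $t_\sigma(z)$ with $(Tf)(z)=\sum_{\sigma\in\Sigma}t_\sigma(z)f(q^\sigma z)$ for all $f$. Then this identity holds for all $z$ with unique rational functions $t_\sigma$, which take the given values at the nodes outside a hypersurface.
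\end{lemma}

\begin{proof}
For generic $z$ the points $q^\sigma z$ are separated by $\Lambda$. Choose $f_\tau\in\Lambda$, $\tau\in\Sigma$, with $\det(f_\tau(q^\sigma z))\neq0$. Define $t_\sigma$ by Cramer's rule, and use the density of the nodes.
\end{proof}

\subsection{The binomial formula}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
We have to show that
\begin{equation}\label{eq:goal}
f_\ka(\nu;a^*)=C_\ka(a^*)^{\|\ka\|}R_\ka(z_\nu(a^*);a^*).
\end{equation}
By \eqref{eq:Rres}, \eqref{eq:rhores} and \eqref{eq:Pres}, the statement for $N$ implies the one for $N-1$. So let $N$ be even. Take $u\in\{b,c\}$, so that $J=J(u)$ runs through both classes, and write $w=u^*$. Define a matrix by $H^u\rho_\tau=\sum_\ka H_{\tau\ka}\rho_\ka$. By \eqref{eq:H},
\begin{equation}\label{eq:pieri}
\pi_J(w;z_\nu(a^*))\,f_\ka(\nu;a^*)=\sum_\tau H_{\tau\ka}\,f_\tau(\nu;a^*).
\end{equation}
The matrix $(f_\ka(\nu;a^*))$ is triangular and invertible. Hence $H_{\tau\ka}=H_{\tau\ka}(a^*,w)$ depends only on $a^*$ and $w$, and it is a polynomial in $w$ of degree at most $2n$.

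\emph{Step 1: the $f_\ka$ are polynomials.} Let $d\to\infty$, keeping $ud$ and the other two parameters fixed. Then $a^*$ is fixed and $w$ is proportional to $d^{-1}$. As $D'_u$ has degree $n$ in $d$, the matrix of $H^u$ in the basis $R_\ka(\cdot\,;a)$ stays bounded. Moreover $\rho_\ka/R_\ka$ has exact order $d^{-\|\ka\|}$. So $H_{\tau\ka}=O(w^{\|\tau\|-\|\ka\|})$ for $w\to0$.

Therefore the coefficient of $w^k$ in \eqref{eq:pieri} only involves $\tau$ with $\|\tau\|\leq\|\ka\|+k$. For $k\leq n$, the coefficient of $w^k$ in $\pi_J$ is $\pm e_k(Y)$ or $\pm e_k(X)$ modulo lower degree. Starting from $f_0=1$, we see that each element of $\Lambda$ of degree at most $m$, viewed as a function on the nodes $z_\nu(a^*)$, is a combination of the $f_\ka$ with $\|\ka\|\leq m$. The dimensions agree. So $f_\ka(\nu;a^*)=\phi_\ka(z_\nu(a^*);a^*)$ for a basis $\phi_\ka(\cdot\,;a^*)$ of $\Lambda$.

\emph{Step 2: a commutation relation.} Define linear maps on $\Lambda$ by
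\begin{equation}\label{eq:T}
T_J(w)\,\phi_\ka(\cdot\,;a^*q^{1/2})=\cE^J_\ka(a^*w)\,\phi_\ka(\cdot\,;a^*).
\end{equation}
Replacing $u$ by $qu$ multiplies $a^*$ and $w$ by $q^{1/2}$, and it does not change $(u^*/a^*)^nD'_u$. It multiplies $\rho_\ka$ by $\cE^J_0(au)/\cE^J_\ka(au)$, and its effect on $D_u$ is given by Proposition \ref{prop:R}(i). As $au=a^*w$, we find
\[
H_{\tau\ka}(a^*q^{1/2},wq^{1/2})\,\cE^J_\tau(a^*w)=\cE^J_\ka(qa^*w)\,H_{\tau\ka}(a^*,w).
\]
By \eqref{eq:pieri} this means
\begin{equation}\label{eq:comm}
T_J(w)\circ\pi_J(wq^{1/2};\cdot)=\pi_J(w;\cdot)\circ T_J(qw).
\end{equation}

\emph{Step 3: $T_J(w)$ is a difference operator.} By triangularity,
\[
(T_J(w)f)(z_\nu(a^*))=\sum_{\nu'\leq\nu}t^J_{\nu\nu'}(w)\,f(z_{\nu'}(a^*q^{1/2})).
\]
Here $t^J_{\nu\nu'}$ is a polynomial in $w$, and its constant term $t_{\nu\nu'}$ is the same for both classes. Put $z=z_\nu(a^*)$ and $\ep=\nu-\nu'$. Then \eqref{eq:comm} reads
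\[
t^J_{\nu\nu'}(w)\prod_{i\in J}(1-wq^{1-\ep_i}z_i)(1-wq^{\ep_i}/z_i)=\pi_J(w;z)\,t^J_{\nu\nu'}(qw).
\]
Its power series solution is
\[
t^J_{\nu\nu'}(w)=t_{\nu\nu'}\prod_{i\in J}(wz_i)_{1-\ep_i}(w/z_i)_{\ep_i}.
\]
The $z_i^{\pm1}$ are distinct modulo $q^{\mathbb Z}$, so the product is a polynomial only if $\ep_i\in\{0,1\}$ for all $i\in J$. Using both classes, $t_{\nu\nu'}=0$ unless $\ep\in\{0,1\}^N$. In that case the product is $\prod_{i\in J}(1-wz_i^{\sigma_i})$, where $\sigma_i=1-2\ep_i$. So Lemma \ref{lem:cramer} applies. By its uniqueness statement and the invariance of $\Lambda$ under inversions, there is one rational function $t$ with
\[
(T_J(w)f)(z)=\sum_{\sigma\in\{\pm1\}^N}t(z^\sigma)\prod_{i\in J}(1-wz_i^{\sigma_i})\,f(q^{\sigma/2}z).
\]

\emph{Step 4: identification.} On a dense set of nodes $z=z_\nu(a^*)$ we have
\[
t(z)=t_{\nu\nu}=\frac{f_\nu(\nu;a^*)}{f_\nu(\nu;a^*q^{1/2})}.
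\]
By \eqref{eq:eval}, up to a factor in $\Bbbk^\times$,
\[
f_\nu(\nu;a^*)=\frac{\prod_{i\leq k,\ k-i\text{ even}}(\zeta_i\zeta_k)_{\nu_i+\nu_k}}{\prod_{i<k,\ k-i\text{ odd}}(s\zeta_i\zeta_k)_{\nu_i+\nu_k}\prod_{i\in\sL}(a^*\zeta_i)_{\nu_i}}.
\]
The quotient telescopes, and \eqref{eq:one} gives $t(z)=\Gamma(z)\prod_{i\in\sL}(1-a^*z_i)$. Hence $T_\sO(w)=A(a^*,w)$ and $T_\sE(w)=B(a^*,w)$.

Finally expand $\phi_\ka=\sum_\tau C_{\ka\tau}(a^*)\,(a^*)^{\|\tau\|}R_\tau(\cdot\,;a^*)$. Then \eqref{eq:T} and Proposition \ref{prop:R}(i) give
\[
C_{\ka\tau}(a^*q^{1/2})\,\cE^J_\tau(a^*w)=\cE^J_\ka(a^*w)\,C_{\ka\tau}(a^*)
\]
for all $w$ and both classes. So $C_{\ka\tau}=0$ for $\tau\neq\ka$, and $C_{\ka\ka}$ is independent of $a^*$. This is \eqref{eq:goal}, and Proposition \ref{prop:R}(iii) restricts the sum in \eqref{eq:binom} to $\ka\subset\nu$.
\end{proof}

\subsection{Recurrence relations and $q$-difference operators}

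\begin{proof}[Proof of Theorem \ref{thm:diff}]
Let $e$ be one of the generators $e_k(Y)$, $e_k(X)$, and first let $N$ be even. By (N1) and Proposition \ref{prop:R}(iii), $D'_uR_\tau(\cdot\,;a)$ vanishes at $z_\ka(aq^{1/2})$ unless $\tau\subset\ka+1^N$. So its expansion in the $R_\ka(\cdot\,;aq^{1/2})$ only contains such $\ka$, as is seen by evaluating at a minimal exception. Hence $H_{\tau\ka}=0$ unless $\tau\subset\ka+1^N$. By \eqref{eq:goal} and \eqref{eq:pieri}, $eR_\ka$ is a combination of the $R_\tau$ with $\tau\subset\ka+1^N$. By restriction to $z_N=a$ this also holds for odd $N$.

The expansion \eqref{eq:binom} and its inverse are triangular for inclusion. So $eP_\nu$ only involves $P_\tau$ with $\tau\subset\nu+1^N$. Multiplication by $e$ is self-adjoint, so also $\nu\subset\tau+1^N$. This is the recurrence relation.

Define $H_f$ on the basis $P_\nu$ by the stated eigenvalues. Evaluate the recurrence for $eP_\ka(\cdot\,;p^*)$ at $z_\nu(a^*)$ and apply \eqref{eq:duality}. This expresses $(H_eP_\nu)(z_\ka(a))$ in the values $P_\nu(z_{\ka+\ep}(a))$, $\ep\in\{0,\pm1\}^N$, with coefficients independent of $\nu$. By Lemma \ref{lem:cramer}, $H_e$ is a $q$-difference operator. The map $f\mapsto H_f$ is an algebra homomorphism, and it is injective by the density of the nodes.
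\end{proof}

\subsection{The norms}

\begin{proof}[Last part of the proof of Theorem \ref{thm:ortho}]
Let $\tilde p=(a,b,qc,d)$. Its dual is $(p^*)^c$, and $\Delta_{\tilde p}=\pi_\sO(c;\cdot)\Delta_p$. Take $D_c$ and $D_c'$ for the parameters $p^*$. Let $\alpha(\nu,\nu')$ be the coefficient of $f(z_{\nu'}(a^*q^{1/2}))$ in $(D_cf)(z_\nu(a^*))$, and let $\alpha'(\nu',\nu)$ be the coefficient of $f(z_\nu(a^*))$ in $(D'_cf)(z_{\nu'}(a^*q^{1/2}))$. Below $\sim$ means equality up to a non-zero factor independent of $\nu$ and $\nu'$.

We evaluate the second identity of \eqref{eq:f}, and its consequence for $D'_c$ by \eqref{eq:H}, at the nodes for the dual parameters. By \eqref{eq:duality} and the density of the nodes this gives
\[
P_\nu(\cdot\,;p)\sim\sum_{\nu'}\alpha(\nu,\nu')P_{\nu'}(\cdot\,;\tilde p),\qquad
\pi_\sO(c;\cdot)P_{\nu'}(\cdot\,;\tilde p)\sim\sum_\nu\alpha'(\nu',\nu)P_\nu(\cdot\,;p).
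\]
The bar inverts the nodes, so $\overline{\alpha'}\sim\alpha'$ by \eqref{eq:bar}. Computing $\langle P_\nu(\cdot\,;p),P_{\nu'}(\cdot\,;\tilde p)\rangle_{\tilde p}$ from each expansion yields
\[
\alpha(\nu,\nu')\,\langle P_{\nu'},P_{\nu'}\rangle_{\tilde p}\sim\alpha'(\nu',\nu)\,\langle P_\nu,P_\nu\rangle_p.
\]
The right hand side of \eqref{eq:norm} is the value of the rational function $\Delta_{p^*}(z)/\Delta_{p^*}(q^\nu z)$ at $z=\zeta$. It satisfies the same relation. Indeed, take \eqref{eq:pearson} for $p^*$ at the point $(q^\nu z)^\sigma$, where $\nu-\nu'=\frac12(1^N-\sigma)$, divide by \eqref{eq:pearson} at $z$, and put $z=\zeta$. The two factors of proportionality agree, by the case $\nu=\nu'=0$.

If $\nu'$ is obtained by subtracting $1$ from all non-zero parts of $\nu$, then $\alpha$ and $\alpha'$ are non-zero. So \eqref{eq:norm} follows by induction on $\nu_1$.
\end{proof}

\section{The limit to the group case}\label{sec:limit}

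We fix the parameters as in Theorem \ref{thm:limit}, and in this section $\Lambda$ has real coefficients.

\begin{lemma}\label{lem:haar}
The eigenvalues of $g$ and $gr$ can be ordered so that $-2<Z_1<\dots<Z_N<2$ almost surely. The image of the Haar measure of $G$ has density proportional to
\[
\omega=\prod_{i<k}|Y_i-Y_k|\prod_{i<k}|X_i-X_k|\prod_{i\in\sL}(2-Z_i)^{-1/2}\prod_{i\in\sO}(2+Z_i)^{-1/2}.
\]
\end{lemma}

\begin{proof}
We have $\det(1-\xi gr)/\det(1-\xi g)=v^t(1+\xi g)(1-\xi g)^{-1}v$. So the $X_i$ are the zeros of $\sum_kp_k/(X-Y_k)$, where $p_k$ is the squared length of the projection of $v$ on the $k$-th invariant plane of $g$. For even $N$ the axis of $g$ contributes a term with $Y_0=2$.

The $p_k$ are independent of $Y$, and they have the Dirichlet distribution with parameters $\theta_k=1$ for $k\geq1$ and $\theta_0=\frac12$. By the Dixon-Anderson lemma \cite{And} the conditional density of the zeros is a constant times
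\[
\prod_{i<k}|X_i-X_k|\prod_{i,k}|X_i-Y_k|^{\theta_k-1}\prod_{i<k}|Y_i-Y_k|^{1-\theta_i-\theta_k}.
\]
Now multiply by the Weyl density $\prod_{1\leq i<k}(Y_i-Y_k)^2\prod_{k\geq1}(2-Y_k)^{\pm1/2}(2+Y_k)^{-1/2}$, in which the upper sign is for even $N$.
\end{proof}

\begin{lemma}\label{lem:weak}
For $f\in\Lambda$ we have $\lim_{q\uparrow1}\cI(f)=\int_Gf\,dg$.
\end{lemma}

\begin{proof}
For these parameters the quotient of integrals is analytic, so the rational functional $\cI$ is regular and is given by a probability measure on the torus. Put
\[
V_i(z)=\frac{\prod_{u\colon i\in J(u)}(1-uz_i)\prod_{k-i\text{ odd}}(1-sz_iz_k)(1-sz_i/z_k)}{(1-z_i^2)(1-qz_i^2)\prod_{k\neq i,\ k-i\text{ even}}(1-z_iz_k)(1-z_i/z_k)},
\]
where $u$ runs through $a,b,c,d$. Define
\[
\cD_qf=\sum_i\sum_{\pm}V_i(z^{\pm1})\bigl(f(\dots,q^{\pm1}z_i,\dots)-f(z)\bigr).
\]
The poles cancel by the symmetry of $f$, so $\cD_qf\in\Lambda$, with degree bounded independently of $q$. Since $V_i\Delta$ is invariant under $z_i\mapsto1/(qz_i)$, a contour shift gives $\cI(\cD_qf)=0$.

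Put $q=e^{-h}$. We expand $V_i(z)/V_i(z^{-1})$ using
\[
\frac{1-q^m\xi}{1-q^m/\xi}=-\xi\Bigl(1+mh\,\frac{1+\xi}{1-\xi}+O(h^2)\Bigr).
\]
This shows that $h^{-2}\cD_qf$ tends to
\[
\cD f=\sum_i\frac1\omega\frac{\partial}{\partial Z_i}\Bigl(\omega\varphi_i\frac{\partial f}{\partial Z_i}\Bigr),\qquad
\varphi_i=(Z_i-2)^{[i\in\sL]}(Z_i+2)^{[i\in\sO]}\frac{\prod_{k-i\text{ odd}}(Z_i-Z_k)}{\prod_{k\neq i,\ k-i\text{ even}}(Z_i-Z_k)},
\]
where $[\,\cdot\,]$ is $1$ or $0$ according to the truth of its argument. Hence $\cI(\cD f)\to0$.

Each $\varphi_i$ has degree two, so $\cD$ does not raise the degree. On the chamber of Lemma \ref{lem:haar} we have $\varphi_i<0$, and $\omega\varphi_i$ vanishes at both ends of the range of $Z_i$. Integration by parts shows that $\cD$ is symmetric for $\omega$ and that its kernel consists of the constants. So each $f\in\Lambda$ equals $\int_Gf\,dg+\cD f_1$ for some $f_1\in\Lambda$, and the lemma follows.
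\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Both $m_\nu$ and $\bar m_\nu$ tend to
\[
m^0_\nu=\prod_ke_k(X)^{\mu_k-\la_{k+1}}\bigl(e_k(Y)-e_k(X)\bigr)^{\la_k-\mu_k}.
\]
By Lemma \ref{lem:weak} the matrix $\langle m_\nu,m_\ka\rangle$ tends to the Gram matrix of the $m^0_\nu$ in $L^2(G)$, which is positive definite by Lemma \ref{lem:haar}. So the monic orthogonal polynomials converge to the Gram-Schmidt basis of the $m^0_\nu$.

Let $\mathcal S_\nu$ be the span of the $\chi_\ka$ with $\ka\leq\nu$. We claim that $m_\nu^0\in\mathcal S_\nu$. The highest weights in a tensor product of representations of $G\times K$, with last entries replaced by their absolute values, are dominated by the sum of those of the factors. Hence $\mathcal S_\nu\mathcal S_\ka\subset\mathcal S_{\nu+\ka}$, and it suffices to treat $\nu=(1^i)$.

Let $\Pi$ be the orthogonal projection of $\bigwedge^k\mathbb C^{N+1}$ on $v\wedge\bigwedge^{k-1}\mathbb C^N$. Then $\bigwedge^kr=1-2\Pi$. Modulo generators of lower degree,
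\[
e_k(Y)-e_k(X)\equiv\tr\textstyle\bigwedge^kg-\tr\bigwedge^k(gr)=2\,\tr\bigl(\Pi\bigwedge^kg\bigr),\qquad e_k(X)\equiv\tr\bigwedge^k(gr).
\]
The first function is a multiple of $\chi_{(1^{2k-1})}$. For $k\leq n'$ the second is a combination of $\chi_{(1^{2k-1})}$ and $\chi_{(1^{2k})}$. The claim follows by induction on $k$.

By dimension, the $m^0_\ka$ with $\ka\leq\nu$ span $\mathcal S_\nu$. So the Gram-Schmidt basis consists of multiples of the $\chi_\nu$. Finally $z_0(a)$ tends to $(1,\dots,1)$, which is the point $g=1$, where $\chi_\nu=1$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:lead}}\label{app}

Write $M=M[g]$ with $g=\prod_kg^y(y_k)\prod_kg^x(x_k)$. Let $z^{l_y}$ and $z^{l_x}$ be the lowest terms of $g^y$ and $g^x$, and let $d_y$ and $d_x$ be their degrees for generic parameters. In all five cases the product of the two top coefficients is $\gamma$, and
\[
l_y+l_x=l,\qquad S:=d_y+l_y=2-d_x-l_x.
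\]
For odd $N$ we have $g^x=1$ and $S=2$. For even $N$ we have $S=1$ for $A$ and $S=0$ otherwise, and $l_x=1$ for $C$ and $D_-$ and $l_x=0$ otherwise.

Substitute $x_k=w_ky_k$ and expand $(g\Gamma)(z^\sigma)$ in the region $y_1\gg\dots\gg y_n\gg1$. The coefficients are Laurent polynomials in $w$. We compute the degree in $(y_1,\dots,y_k)$. Let $r_y$ and $r_x$ be the numbers of plus signs which $\sigma$ gives to the $y_i$ and to the $x_i$ with $i\leq k$, and put $\delta_k=r_y-r_x$. Put $\epsilon=1$ if $N$ is odd and $k<n$, and $\epsilon=0$ otherwise. Counting factors, $\Gamma(z^\sigma)$ has degree
\[
2r_yr_x-r_y(r_y+1)-r_x(r_x+1)-\epsilon\delta_k,
\]
and $g(z^\sigma)$ has degree $Sr_y+(2-S)r_x-lk$. The sum is
\[
-\delta_k^2+(S-1-\epsilon)\delta_k-lk\leq-lk.
\]
So all exponents of $y$ in $Mm_\nu$ are dominated by $\la-l1^n$. Only the $\sigma$ with equality for every $k$ contribute to the coefficient of $y^{\la-l1^n}$. We evaluate this coefficient at $w(j')$, where $j'$ has non-negative entries.

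First take the $\sigma$ which give the same sign to $x_k$ and $y_k$ for all $k\leq n'$. They do not shift $w$. For $k<i\leq n'$, the four factors of $\Gamma$ linking $(x_k,y_k)$ to $(x_i,y_i)$ tend to $s^2$ if the sign at $k$ is plus, and to $1$ otherwise. For odd $N$ the two factors linking $(x_k,y_k)$ to $y_n$ tend to $sw_k$ or $1$ in the same way. Hence the sum over these $\sigma$ factorises, and it multiplies $(m_\nu)_\la(w)$ by
\[
\prod_{k=1}^{n'}w_k^{-l_x}\prod_{k=1}^nq^{-\la_k/2}\bigl(1-\gamma\,\vartheta_k\,s^{2n-2k}q^{\la_k}\bigr),
\]
where $\vartheta_k=1$ for odd $N$ and $\vartheta_k=sw_k^{1-S}$ for even $N$. At $w=w(j)$ this equals $\eta q^{-\|\nu\|/2}\cE^J_\nu(\gamma)$.

Other $\sigma$ contribute only if $N$ is even and $S=0$, and then all $\delta_k\in\{0,-1\}$. At the first $k$ with $\delta_k=-1$, the variable $x_k$ has sign plus and $y_k$ has sign minus. So the term contains the factor $1-sw_k$, which vanishes if $j'_k=0$. It replaces $j'_k$ by $j'_k-1$, and does not change the earlier entries. Hence it is a multiple of $(m_\nu)_\la(w(j''))$ with $j''\prec j'$.

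By \eqref{eq:lm}, all contributions vanish for $j'\prec j$, and those of the second kind also vanish for $j'=j$. So $\ell_\ka(Mm_\nu)=0$ for all partitions $\ka>\nu-l1^N$, and $\ell_{\nu-l1^N}(Mm_\nu)$ has the stated value. The lemma follows by linearity. \qed

\end{document}
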